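# Distribution-free optimal rates for F-score classification and other confusion-matrix metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the minimax excess F-score over classes of VC dimension $d$, without smoothness, margin or balance assumptions. Let $p$ be the probability of the positive class and $F^*$ the best score in the class. As soon as $F^*$ is separated from the score of the constant classifier, the optimal rate is
$$F^*\wedge\Big(\sqrt{F^*\log(1/F^*)\,\frac d{np}}+\frac d{np}\Big)$$
up to universal constants. It is attained, with no tuning parameter, by bagging empirical F-score maximizers and thresholding their vote. Unlabeled data cannot improve it, and empirical maximization alone can miss it by a factor $\sqrt{\log(1/p)}$. The method also gives sharp oracle inequalities for cost-sensitive and Neyman–Pearson classification, with a different slack on each type of error. From these we obtain the large-sample rate of every smooth quasi-concave metric, at every confusion matrix separated from the constant classifiers. This rate is $\sqrt{dm\log(eM/m)/n}$, where $m\le M$ are the two cost-weighted errors. Even for accuracy, it improves on the optimal first-order rate $\sqrt{d(m+M)/n}$ when the errors are unbalanced.

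## 1 Introduction

For the misclassification risk, the distribution-free theory of binary classification is now sharp. If a class of VC dimension $d$ has best risk $L^*$, the optimal excess risk is of order $\sqrt{L^*d/n}+d/n$. The lower bound is classical [7], the case $L^*=0$ was settled by Hanneke [9], and the general upper bound is due to Mathiasen, Qian and Zhivotovskiy [19].

When one class is rare, classifiers are judged by other functions of the confusion matrix, most often the F-score. Chzhen [5] gave a minimax analysis of this score for smooth regression functions under a margin condition, and found the same rates as for accuracy. That analysis bounds the probability of the positive class from below by a constant, so it does not measure the cost of imbalance. It also leaves empirical risk minimization for future work. We develop a theory for the F-score, and for general metrics, that has the precision now available for accuracy.

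## 2 The problem formulation

We write $a\wedge b=\min(a,b)$ and $a_+=\max(a,0)$. The letter $C$ denotes a universal constant that may change from line to line, and $\lesssim,\gtrsim,\asymp$ hide such constants.

Let $Z=(X,Y)\in\mathcal X\times\{0,1\}$ have law $\mathbb P$, with $p=\mathbb P(Y=1)>0$ and $\eta(X)=\mathbb P(Y=1\mid X)$. We observe independent copies $Z_1,\dots,Z_n$, with $n\ge4$. A classifier is a function $g:\mathcal X\to[0,1]$ giving the probability of predicting $1$. Its confusion matrix has entries
$$\mathrm{TP}(g)=\mathbb E\,Yg(X),\quad \mathrm{FP}(g)=\mathbb E(1-Y)g(X),\quad \mathrm{FN}=p-\mathrm{TP},\quad \mathrm{TN}=1-p-\mathrm{FP}.$$
With $\mathrm{err}=\mathrm{FP}+\mathrm{FN}$, the F-score is
$$F(g)=\frac{2\,\mathrm{TP}(g)}{2\,\mathrm{TP}(g)+\mathrm{err}(g)} .$$
Empirical scores are defined in the same way, with $0/0=0$.

Let $\mathcal H$ be a class of $\{0,1\}$-valued classifiers of VC dimension at most $d$, where $d\ge1$. We take it countable to avoid measurability questions. Put $F^*=\sup_{h\in\mathcal H}F(h)$. A learning rule is *proper* if its output always lies in $\mathcal H$. We consider three questions.

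- **Q1.** How does the optimal excess score $F^*-F(\hat g)$ depend on $n,d,p$ and $F^*$? Is the F-score harder than accuracy?
- **Q2.** Is empirical maximization optimal, and can unlabeled data improve the rate?
- **Q3.** What determines the rate for a general metric?

The first two are distribution-free forms of questions raised in [5].

## 3 Related works and contributions

Consistency and nonparametric rates for confusion-matrix metrics were studied in [14, 24, 5, 22]. For VC-type classes and the balanced risk, [2] obtains upper bounds of order $(np)^{-1/2}$ with logarithmic factors. Bounds for Neyman–Pearson classification appear in [21]. Kalan and Kpotufe [13] determine the rates of proper Neyman–Pearson rules up to logarithms, and show that $n^{-1/2}$ is unavoidable for them when the VC dimension is at least three.

Our contributions are as follows.

- We find the minimax excess F-score, up to universal constants, jointly in $n,d,p,F^*$ (Theorems 1 and 3). We also show that proper rules are suboptimal under imbalance (Theorem 4). For accuracy, proper rules were shown to lose a factor $\sqrt{\log(1/L^*)}$ in [10].
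- We prove oracle inequalities with slack $1+\varepsilon$ on one error and $1+\gamma$ on the other (Theorem 2). The remainder is governed by the *larger* slack and depends only logarithmically on their ratio. In particular, a fixed multiplicative slack on the level lets an improper Neyman–Pearson rule converge at the rate $\log n/n$, with no margin condition.
- We find the rate of every smooth quasi-concave metric at a prescribed confusion matrix (Theorem 5). It is governed by the smaller of the two weighted errors, and it contains a logarithm that no rule can remove.

Several tools come from earlier work. Bagging is due to Breiman [4], and Larsen [15] proved its optimality in the realizable case. The identity that turns a random half-sample into Rademacher signs is in [19, Lemma 2.1]. Leave-one-out analyses of bagging were developed for robust learning in [20, 11], and Hanneke and Shaeiri [11] obtain optimal first-order bounds in this way. Suffix averaging with two martingales comes from [1, 19].

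Those analyses control a single loss. Our Lemma 1 compares the votes point by point, in both directions, with separate relative and absolute tolerances. This separation produces the rates above.

We also use offset Rademacher averages [17], in a form close to the relative deviation bounds of [16], and a quadratic surrogate in the spirit of Q-aggregation [6]. For finite classes, one-sided slack is suggested by the analysis of multiplicative weights [8]. Fast rates without margin conditions, through abstention, appear in [3]. Our lower bounds use sparse constructions of the kind found in [18, 10].

## 4 Main results

A *base rule* maps a finite unordered sample to a function in the convex hull $\mathcal K$ of $\mathcal H\cup\{0\}$. Let $k=\lfloor n/4\rfloor$ and let $B_{k+1},\dots,B_{2k}$ be base rules. Define the *vote*
$$\bar q=\frac1k\sum_{t=k+1}^{2k}q_t,\qquad q_t=\frac1{2^{t-1}}\sum_{S\subseteq\{1,\dots,t-1\}}B_t\big((Z_i)_{i\in S}\big).\tag{1}$$

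For the F-score, the procedure has two steps.

1. Form $\bar q$, with every $B_t$ returning a maximizer of the empirical F-score over $\mathcal H$.
2. Output $\hat g=\mathbf 1\{\bar q>\hat\tau\}$, where $\hat\tau\in[0,1]$ maximizes the empirical F-score of $\mathbf 1\{\bar q>\tau\}$ on $Z_{2k+1},\dots,Z_{4k}$.

This is a plug-in rule, as in [5], with the vote in place of a regression estimate. It uses none of $d$, $p$, $F^*$ or the confidence level.

### 4.1 Upper bounds

Put
$$\mathcal R_n(d,p,F)=F\wedge\Big(\sqrt{F\log(1/F)\,\frac d{np}}+\frac d{np}\Big).$$

**Theorem 1.** *For every $\mathbb P$ with $F^*>0$ and every $\delta\in(0,1/2]$, with probability at least $1-\delta$,*
$$F^*-F(\hat g)\le C\Big(\sqrt{F^*(1-F^*)\,\Gamma}+\Gamma\Big),\qquad \Gamma=\frac{d\log(e/F^*)+\log(1/\delta)}{np}.$$
*Moreover, $\mathbb E\,(F^*-F(\hat g))_+\le C\,\mathcal R_n(d,p,F^*)$.*

Other base rules give the next result. The output is now a randomized classifier, and the roles of the two labels can be exchanged.

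**Theorem 2.** *Let $0<\gamma\le\varepsilon\le1$, $\delta\in(0,1/2]$ and*
$$R=C\,\frac{d\log(e\varepsilon/\gamma)+\log(1/\delta)}{\varepsilon n}.$$

*(i) For all $w_0,w_1\in[0,1]$ there is a rule such that, for every $\mathbb P$, with probability at least $1-\delta$,*
$$w_0\mathrm{FP}(\hat g)+w_1\mathrm{FN}(\hat g)\le\inf_{h\in\mathcal H}\big\{(1+\varepsilon)w_0\mathrm{FP}(h)+(1+\gamma)w_1\mathrm{FN}(h)\big\}+R .$$

*(ii) If $\delta\le\varepsilon$, then for every $\alpha\in[0,1]$ there is a rule such that, for every $\mathbb P$, with probability at least $1-\delta$,*
$$\mathrm{FP}(\hat g)\le(1+\varepsilon)\alpha+R,\qquad \mathrm{FN}(\hat g)\le(1+\gamma)\inf_{h\in\mathcal H:\ \mathrm{FP}(h)\le\alpha}\mathrm{FN}(h)+R .$$

With $w_0=w_1=1$ and $\gamma=\varepsilon$ tuned to $L^*$, part (i) recovers the rate of [19]. At the other extreme, $\gamma=1/n$ removes the slack on false negatives at the price of a logarithm.

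Both theorems rest on the following lemma, proved in Appendix B. It says that a point has little influence on its own vote, whatever the base rule.

**Lemma 1.** *Fix $X_1,\dots,X_t$ and any map $S\mapsto f_S\in\mathcal K$. For a uniformly random $S\subseteq\{1,\dots,t\}$, let*
$$u_i=\mathbb E_S[f_S(X_i)\mid i\in S],\qquad v_i=\mathbb E_S[f_S(X_i)\mid i\notin S].$$
*Then, for all $0<b\le a\le1$,*
$$\sum_{i=1}^t\big(|v_i-u_i|-au_i-b\big)_+\le C\,\frac{d\log(ea/b)}a .$$

The $u_i$ are training predictions, which the base rule controls. The $v_i$ are leave-one-out predictions, which govern the risk. Ignoring votes below $b$ removes the absolute tolerance from the negative examples, however many there are. It costs at most $bp$ in true positives. A classifier with score $F^*$ has $\mathrm{TP}\ge F^*p/2$, so we can afford $b\asymp aF^*$. This is why Theorem 1 contains $\log(e/F^*)$ and no $\log(1/p)$. The full proofs are in Appendix C.

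### 4.2 Lower bounds

The constant classifier $1$ has a score $F$ satisfying $F=(2-F)p$. The next theorem asks for slightly more than that; its condition holds, for example, when $F\ge4p$.

**Theorem 3.** *Let $p\le1/2$ and $(2-F)^2p\le F\le1$. For all $n,d$ there is a class of VC dimension $d$ with the following property. For every rule, even one that knows $\mathbb P_X$, some distribution with $\mathbb P(Y=1)=p$ and $F^*=F$ gives*
$$F^*-F(\hat g)\ge\mathcal R_n(d,p,F)/C$$
*with probability at least $1/7$. Under this distribution no classifier has a score above $F^*$, so the bound also holds in expectation.*

Thus $\mathcal R_n$ is the minimax rate, with or without unlabeled data. For $F^*\ge1/2$ it is the rate for accuracy, with $n$ replaced by $np$ and $L^*$ by $1-F^*$. As $F^*\to0$ the F-score is harder than this analogy suggests, since the factor $\sqrt{\log(1/F^*)}$ cannot be removed.

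**Theorem 4.** *Let $p\le1/16$. For all $n,d$ there is a class of VC dimension $d$ such that every proper rule based on $Z_1,\dots,Z_n$ satisfies*
$$F^*-F(\hat g)\gtrsim1\wedge\sqrt{\frac{d\log(1/p)}{np}}$$
*with probability at least $1/7$, for some distribution with $\mathbb P(Y=1)=p$ and $F^*=2/3$.*

So when $d\ll np\ll d\log(1/p)$, empirical maximization can be inconsistent while its bagged version is consistent.

We turn to Q3. Fix $p\in(0,1)$, and view a metric as a function $\psi$ of $c(g)=(\mathrm{FP}(g),\mathrm{FN}(g))\in[0,1-p]\times[0,p]$. Fix an interior point $c=(\mathrm{FP},\mathrm{FN})$. Let $r_n(\psi,c,d)$ be the infimum of the numbers $r$ with the following property. For each $\mathcal H$ of VC dimension at most $d$, some rule achieves $\psi(c(\hat g))\ge\psi(c)-r$ with probability at least $9/10$, whenever $\mathbb P(Y=1)=p$ and some $h\in\mathcal H$ has $c(h)=c$.

**Theorem 5.** *Let $\psi$ be quasi-concave and twice continuously differentiable near $c$, scaled so that $-\nabla\psi(c)=(\theta,1-\theta)$ with $\theta\in(0,1)$. Assume that*
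$$(1-\theta)\mathrm{TP}>2\theta\,\mathrm{FP},\qquad\theta\,\mathrm{TN}>2(1-\theta)\mathrm{FN}.\tag{2}$$
*Let $m\le M$ be the two numbers $\theta\,\mathrm{FP}$ and $(1-\theta)\mathrm{FN}$. Then for all $n\ge n_0(\psi,c,d)$, with universal constants,*
$$r_n(\psi,c,d)\asymp\sqrt{\frac{d\,m\log(eM/m)}n}.$$

Without the factors $2$, condition (2) would say exactly that $c$ beats both constant classifiers for the costs $(\theta,1-\theta)$. The theorem covers accuracy, balanced accuracy, all $F_b$-scores, the Jaccard index and Cohen's kappa, which are linear-fractional. It also covers the G-mean and the H-mean, which are concave.

**Remark.** The term $d\log(e\varepsilon/\gamma)/(\varepsilon n)$ is optimal in both parts of Theorem 2, for all $\gamma\le\varepsilon\le1/1280$, $\delta<1/7$ and large $n$.

Theorems 3–5 and the remark are proved in Appendix D.

## 5 Conclusion

We have determined the distribution-free cost of optimizing the F-score, including its dependence on imbalance. Empirical maximization becomes optimal once it is bagged and thresholded, and unlabeled data do not change the rate. For general metrics, the rate is set by the smaller weighted error and the logarithm of the ratio of the two errors.

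The rates are worst-case over classes of a given dimension, and particular classes may be easier. Theorem 5 concerns large $n$, and its rule uses $c$. We have not addressed computation, nor the faster rates that a margin condition should allow.

## Appendix A. Auxiliary results

Throughout, $\sigma_i$ are independent uniform signs and $\Lambda=\log(ea/b)$.

**Lemma 2.** *Let $\mathcal A$ be a family of subsets of a finite set $I$, of VC dimension at most $d$, and let $0<b\le a\le1$. Then $W=\max_{A\in\mathcal A\cup\{\emptyset\}}\sum_{i\in A}(\sigma_i-a)$ satisfies $\mathbb EW\le b|I|+Cd\Lambda/a$.*

*Proof.* Let $W_s$ be the maximum of $\sum_{i\in A}\sigma_i$ over $A\in\mathcal A\cup\{\emptyset\}$ with $|A|\le s$. By Haussler's bound [12], the indicator vectors have Euclidean metric entropy at most $Cd\log(e+|I|/r^2)$ at radius $r$. Dudley's tail bound [23, Theorem 8.1.6] then gives, with probability at least $1-2e^{-y}$,
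$$W_s\lesssim\int_0^{\sqrt s}\sqrt{d\log(e+|I|/r^2)}\,dr+\sqrt{sy}\lesssim\sqrt{s\big(d\log(e+|I|/s)+y\big)} .$$
Since $\log(e+z)\le\Lambda+bz/a$, this implies
$$W_s\le C\sqrt{s(d\Lambda+y)}+b|I|+Cd/a .$$

Fix $x\ge0$ and apply this with $s_j=2^j(d\Lambda+x)/a^2$ and $y_j=x+j+2$, for all $j\ge0$. The total failure probability is at most $e^{-x}$. If $j$ is minimal with $|A|\le s_j$, then
$$\sum_{i\in A}(\sigma_i-a)-b|I|\le\Big(C\sqrt{2^j(j+3)}-2^{j-1}\mathbf 1\{j\ge1\}\Big)\frac{d\Lambda+x}a+\frac{Cd}a\le C\,\frac{d\Lambda+x}a .$$
Integrating over $x$ completes the proof. ∎

**Lemma 3.** *Let $\mathcal A$ be a family of events totally ordered by inclusion, $\mathbb P_N$ the empirical measure of $N$ observations, and $0<a\le1/2$. With probability at least $1-4e^{-x}$, all $A\in\mathcal A$ satisfy $|\mathbb P_N(A)-\mathbb P(A)|\le4a\mathbb P(A)+4x/(aN)$.*

*Proof.* The traces of $\mathcal A$ on a sample are initial segments of some ordering, and $\exp(2a\sum_{i\le j}(\sigma_i-a))$ is a supermartingale. So the corresponding variable $W$ of Lemma 2 exceeds $s$ with probability at most $e^{-2as}$, and $\mathbb Ee^{aW}\le2$. For either sign, let
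$$U=N\sup_{A}\big\{\pm(\mathbb P-\mathbb P_N)(A)-a(\mathbb P+\mathbb P_N)(A)\big\}.$$
Replace $\mathbb P$ by a ghost sample using Jensen's inequality, swap the paired observations at random, and apply Cauchy–Schwarz. This gives $\mathbb Ee^{aU/2}\le\mathbb Ee^{aW}\le2$. Hence $U\le2x/a$ with probability at least $1-2e^{-x}$. Conclude with $\mathbb P+\mathbb P_N\le2\mathbb P+|\mathbb P_N-\mathbb P|$. ∎

Write $u_{t,i},v_{t,i}$ for the quantities of Lemma 1 with $f_S=B_t((Z_i)_{i\in S})$ and $S\subseteq\{1,\dots,t\}$. Sums over $t$ run from $k+1$ to $2k$, so $\sum_t1/t\le1$. The next lemma is a version of the conversion in [1, 19].

**Lemma 4.** *Let $\xi(q,Z)$ be convex in $q\in[0,1]$, and let $\lambda>0$ satisfy $\lambda|\xi|\le1/2$. Put $G_t=\sum_{i\le t}(\xi+3\lambda\xi^2)(v_{t,i},Z_i)$. With probability at least $1-2e^{-x}$,*
$$k\,\mathbb E_Z\,\xi(\bar q(X),Z)\le\sum_t\frac{G_t}t+\frac{2x}\lambda .$$

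*Proof.* Let $\xi_t=\xi(q_t(X_t),Z_t)$, and note that $q_t(X_t)=v_{t,t}$. For $|y|\le1/2$ we have $e^{-y-y^2}\le1-y$ and $e^{y+y^2}\le1+y+3y^2$.

The function $q_t$ depends only on $Z_1,\dots,Z_{t-1}$. By the first inequality and successive conditioning,
$$\mathbb E\exp\Big(\lambda\sum_t\big[\mathbb E_Z\xi(q_t(X),Z)-\xi_t-\lambda\xi_t^2\big]\Big)\le1 .$$

Let $\mathcal G_t$ be generated by the unordered sample $\{Z_1,\dots,Z_t\}$ and by $Z_{t+1},\dots,Z_{2k}$. These $\sigma$-fields grow as $t$ decreases. The variable $G_t$ is $\mathcal G_t$-measurable, and $\xi_t$ is $\mathcal G_{t-1}$-measurable. By exchangeability and the second inequality, $\mathbb E[e^{\lambda\xi_t+\lambda^2\xi_t^2}\mid\mathcal G_t]\le1+\lambda G_t/t$. Therefore
$$\mathbb E\exp\Big(\lambda\sum_t\big[\xi_t+\lambda\xi_t^2-G_t/t\big]\Big)\le1 .$$
Apply Markov's inequality to both displays, add the results, and use convexity. ∎

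## Appendix B. Proof of Lemma 1

Put $\sigma_i=1$ if $i\notin S$ and $\sigma_i=-1$ otherwise. Then
$$\mathbb E_S\,\sigma_if_S(X_i)=\frac{v_i-u_i}2,\qquad\mathbb E_Sf_S(X_i)=\frac{u_i+v_i}2 .$$
Let $I=\{i:v_i-u_i>au_i+b\}$, which does not depend on $S$. A linear form has the same maximum over $\mathcal K$ as over $\mathcal H\cup\{0\}$. So Lemma 2, with parameters $(a/4,b/4)$, yields
$$\sum_{i\in I}\Big[\frac{v_i-u_i}2-\frac a4\cdot\frac{u_i+v_i}2\Big]=\mathbb E_S\sum_{i\in I}\Big(\sigma_i-\frac a4\Big)f_S(X_i)\le\frac b4|I|+\frac{Cd\Lambda}a .$$
Since $u_i+v_i\le2u_i+|v_i-u_i|$, each bracket is at least $(|v_i-u_i|-au_i)/4$. Hence
$$\sum_{i\in I}\big(|v_i-u_i|-au_i-b\big)\le Cd\Lambda/a .$$
The same argument with $-\sigma_i$ treats the set $\{i:u_i-v_i>au_i+b\}$. ∎

## Appendix C. Proof of the upper bounds

### C.1 Common preparations

Let $0<b\le a\le1/20$. We fix $t$ and omit it from $u_{t,i}$ and $v_{t,i}$. Lemma 1 with parameters $(a,b/2)$ gives numbers $\Delta_i\in[0,1]$ such that
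$$|v_i-u_i|\le au_i+b+\Delta_i,\qquad\sum_i\Delta_i\le Q:=Cd\Lambda/a .\tag{3}$$

*Replacement.* Suppose we change $f_S$ on a collection of sets $S$ of probability at most $b/8$, and recompute the $u_i$ but not the $v_i$. Each $u_i$ moves by at most $b/4$. Because we used $b/2$ in Lemma 1, (3) remains true.

Put $\kappa=1+5a$ and
$$\ell_0(q)=\kappa(q-b)_+,\qquad\ell_1(q)=\big(1-\kappa(q-b)\big)_+,\qquad\mathrm{ramp}(q)=1\wedge\ell_0(q).$$
On $[0,1]$ the functions $\ell_y$ are convex and bounded by $2$. Also $|\mathrm{ramp}(q)-y|\le\ell_y(q)$ for $y\in\{0,1\}$, and $q-b\le\mathrm{ramp}(q)\le q+5a$.

Let $\varphi(u)=(1-u)(1-au)$. If $u,v,\Delta\in[0,1]$ and $|v-u|\le au+b+\Delta$, then
$$\ell_0(v)\le(1+7a)u+2\Delta,\qquad\ell_1(v)\le(1+3b)\varphi(u)+2\Delta .\tag{4}$$
The first bound is immediate. For the second, $b\le a\le1/20$ implies $\kappa(1-a)\ge(1+a)(1+2\kappa b)$, so
$$\ell_1(v)\le\big(1+2\kappa b-\kappa(1-a)u\big)_++2\Delta\le(1+2\kappa b)\big(1-(1+a)u\big)_++2\Delta .$$
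Finally, $(1-(1+a)u)_+\le\varphi(u)$.

### C.2 Proof of Theorem 1

Fix $h\in\mathcal H$ with $F:=F(h)>0$. It suffices to prove the first claim with $F$ in place of $F^*$, and then to take $F$ close to $F^*$. Let $\rho=\mathrm{err}(h)/\mathrm{TP}(h)$, so that $F=2/(2+\rho)$ and $1+\rho\asymp1/F$. Put
$$x=\log(20/\delta),\qquad D=d\log\big(e(1+\rho)\big)+x,\qquad\nu=\frac{kp}{1+\rho}.$$
Then $D/\nu\asymp\Gamma/F$. Every classifier satisfies $p\le\mathrm{TP}+\mathrm{err}$, so $k\,\mathrm{TP}(h)\ge\nu$.

Let $K$ be a large universal constant. The constants $C$ in Steps 1–3 do not depend on it. If $D/\nu>1/K$, then $F\lesssim\Gamma$ and there is nothing to prove. Otherwise set
$$r=\max\Big(\rho,\frac{KD}\nu\Big),\qquad a=\sqrt{\frac D{\nu(r\wedge1)}}\le K^{-1/2},\qquad b=\frac a{1+r}.$$
We have $1+r\le2(1+\rho)$, and so $Q\le CD/a$. For every classifier $g$,
$$\frac{(1+r)D}{ak}+rbp\le3a(r\wedge1)p\le3a\big(\mathrm{err}(g)+r\,\mathrm{TP}(g)\big).\tag{5}$$

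**Step 1: the training predictions.** For $S\subseteq\{1,\dots,t\}$, let
$$T_S(f)=\sum_{i\in S}Y_if(X_i),\qquad M_S(f)=\sum_{i\in S}|f(X_i)-Y_i| .$$
Put $r'=(1+24a)r\le2r$, $W_S=M_S(h)-r'T_S(h)$ and $\lambda_0=a/(1+r')$. Averaging over the data and a uniform $S$,
$$\mathbb Ee^{\lambda_0W_S}\le\exp\Big(\frac t2\mathrm{TP}(h)\lambda_0\big[(1+a)r-(1-a)r'\big]\Big)\le\exp\Big(-\frac{6\nu a^2r}{1+2r}\Big)\le e^{-D}.$$
Let $V_t=\mathbb E_S(W_S)_+$, a function of the data. Then $\mathbb EV_t\le e^{-D}/\lambda_0\le2e^{-x}/a$. Since $\nu\ge Kx$, the inequalities of Markov and Chernoff show that the following hold with probability at least $1-3e^{-x}$:

- $\sum_tV_t/t\le2/a$;
- at most $4kp$ of the first $2k$ labels are positive;
- $h$ has at least $\nu/2$ true positives among the first $k$ observations.

We work on this event. Call $S$ good if $T_S(h)\ge\nu/8$. By Chernoff's inequality, $S$ fails to be good with probability at most $e^{-\nu/32}$. This is at most $b/8$ for large $K$, because $a\ge\nu^{-1/2}$, $1+\rho\le e^{\nu/K}$ and $\nu\ge K$. We replace $f_S$ by $h$ whenever $S$ is not good.

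For good $S$, maximality of the empirical score gives $T_S(f_S)>0$ and $M_S(f_S)/T_S(f_S)\le M_S(h)/T_S(h)$. Hence
$$M_S(f_S)-r'T_S(f_S)\le\frac{T_S(f_S)}{T_S(h)}\,W_S\le32(1+r)(W_S)_+ .$$
After the replacement, the outer inequality holds for all $S$. Put $M_t=\sum_{i\le t}|u_i-Y_i|$ and $T_t=\sum_{i\le t}Y_iu_i$. Averaging over $S$ gives
$$M_t-r'T_t\le64(1+r)V_t .\tag{6}$$

**Step 2: the vote.** Let $r''=r'(1+11a)/(1-3a)\le2r$, and take
$$\xi(q,Z)=\ell_Y(q)-r''Yq,\qquad\lambda=\frac a{6(1+r)} .$$
Since $|\xi|\le2(1+r)$ and $|\xi|\le\ell_Y(q)+r''Yq$, we have
$$\xi+3\lambda\xi^2\le(1+a)\ell_Y(q)-(1-a)r''Yq .$$
By (4), $\ell_{Y_i}(v_i)\le(1+7a)|u_i-Y_i|+2\Delta_i$. By (3), $v_i\ge(1-a)u_i-b-\Delta_i$. Therefore
$$G_t\le(1+9a)M_t-(1-2a)r''T_t+r''b\sum_{i\le t}Y_i+C(1+r)Q .$$
Now $\sum_{i\le t}Y_i\le M_t+T_t$ and $r''b\le2a\wedge ar''$. Together with (6), this gives
$$G_t\le(1+11a)(M_t-r'T_t)+C(1+r)Q\le C(1+r)(V_t+Q).$$
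By Lemma 4, outside a further event of probability $2e^{-x}$,
$$\mathbb E_Z\,\ell_Y(\bar q(X))-r''\,\mathbb E_Z\,Y\bar q(X)\le C(1+r)D/(ak).$$

Let $\tilde g=\mathrm{ramp}(\bar q)$. Then $\mathrm{err}(\tilde g)\le\mathbb E_Z\ell_Y(\bar q(X))$ and $\mathrm{TP}(\tilde g)\ge\mathbb E_ZY\bar q(X)-bp$. With (5) we obtain
$$\mathrm{err}(\tilde g)-r''\mathrm{TP}(\tilde g)\le Ca\big(\mathrm{err}(\tilde g)+r\,\mathrm{TP}(\tilde g)\big).$$
For large $K$, it follows that $\mathrm{err}(\tilde g)\le(1+Ca)r\,\mathrm{TP}(\tilde g)$.

The classifier $\tilde g$ is the average of $g_\tau=\mathbf 1\{\bar q>\tau\}$ over $\tau\in[b,b+1/\kappa]\subset[0,1]$. So some $g_{\tau_0}$ satisfies the same linear inequality. It has $\mathrm{TP}(g_{\tau_0})>0$, since $p\le\mathrm{TP}+\mathrm{err}$.

**Step 3: the threshold.** Condition on $\bar q$, and use hats for empirical values on $Z_{2k+1},\dots,Z_{4k}$. The false positives, false negatives and true positives of the $g_\tau$ form three totally ordered families. By Lemma 3 and (5), with probability at least $1-12e^{-x}$, every $g_\tau$ satisfies
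$$|\widehat{\mathrm{err}}-\mathrm{err}|+r\,|\widehat{\mathrm{TP}}-\mathrm{TP}|\le Ca(\mathrm{err}+r\,\mathrm{TP}).\tag{7}$$
For $g_{\tau_0}$ this gives $\widehat{\mathrm{TP}}>0$ and $\widehat{\mathrm{err}}\le(1+Ca)r\,\widehat{\mathrm{TP}}$. The empirical maximizer $\hat g$ inherits the last inequality. Applying (7) to $\hat g$ gives $\mathrm{err}(\hat g)\le(1+Ca)r\,\mathrm{TP}(\hat g)$. Thus, with probability at least $1-17e^{-x}\ge1-\delta$,
$$F-F(\hat g)\le\frac{2\big((1+Ca)r-\rho\big)}{(2+\rho)^2}.$$

If $r=\rho$, the right side equals $CaF(1-F)$. Since $\rho\wedge1\ge1-F$, this is $\lesssim\sqrt{F(1-F)\Gamma}$. If $r>\rho$, then $\rho<1$ and $F>2/3$, and the right side is $\lesssim r\lesssim\Gamma$. This proves the first claim.

For the second claim, put $\Gamma_0=d\log(e/F^*)/(np)$. Integrating the tail bounds the expectation by
$$F^*\wedge C\big(\sqrt{F^*(1-F^*)\Gamma_0}+\Gamma_0\big).$$
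Now use $(1-F^*)\log(e/F^*)\asymp\log(1/F^*)$. For the remaining term, $\Gamma_0\lesssim d/(np)$ when $F^*\ge1/2$, and $F^*\wedge\Gamma_0\le\sqrt{F^*\Gamma_0}$ otherwise. ∎

### C.3 Proof of Theorem 2

Take $a=\varepsilon/20$, $b=\gamma/20$ and $\hat g=\mathrm{ramp}(\bar q)$. It suffices to compete with a fixed $h\in\mathcal H$ that nearly attains the relevant infimum.

For a value $h\in\{0,1\}$ and for $u,v,\Delta$ as in (4), put
$$\xi_0=\ell_0(v)-(1+9a)h,\qquad\xi_1=\ell_1(v)-(1+4b)(1-h).$$
By (4), $\xi_0^2\le C(u+h+\Delta)$. If $h=1$, then $|\xi_1|\le2(1-u)+2\Delta$. If $h=0$, then $|\xi_1|\le2v+3b\le C(u+b+\Delta)$. In both cases
$$\xi_1^2\le C\big((u-h)^2+b(1-h)+\Delta\big).$$
Let $\lambda$ be a sufficiently small universal multiple of $a$. Then (4) gives
$$\xi_0+3\lambda\xi_0^2\le(1+8a)(u-h)+3\Delta,\qquad\xi_1+3\lambda\xi_1^2\le(1+3b)\Phi_h(u)+3\Delta,\tag{8}$$
where $\Phi_h(u)=\varphi(u)-\varphi(h)+a(u-h)^2$ is convex in $u$. Below, $\xi_0$ and $\xi_1$ are evaluated with the value $h(X)$, and $h_i=h(X_i)$.

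**(i)** Let the base rule minimize, over the convex hull of $\mathcal H$,
$$\sum_{i\in S}\Big[w_0(1+8a)(1-Y_i)f(X_i)+w_1(1+3b)Y_i\varphi(f(X_i))\Big].$$
The function $\varphi$ is quadratic with leading coefficient $a$. So first-order optimality in the direction of $h$ reads $\sum_{i\in S}\Psi_i(f_S(X_i))\le0$, where
$$\Psi_i(u)=w_0(1+8a)(1-Y_i)(u-h_i)+w_1(1+3b)Y_i\Phi_{h_i}(u).$$
Averaging over $S$ and using Jensen's inequality gives $\sum_{i\le t}\Psi_i(u_i)\le0$.

Apply Lemma 4 to $\xi=w_Y\xi_Y$, with $x=\log(2/\delta)$. Since $w_Y^2\le w_Y$, (8) gives $G_t\le3Q$. Hence
$$w_0\mathrm{FP}(\hat g)+w_1\mathrm{FN}(\hat g)\le(1+9a)w_0\mathrm{FP}(h)+(1+4b)w_1\mathrm{FN}(h)+\frac{3Q+2x/\lambda}k ,$$
which proves (i).

**(ii)** Let $x=\log(8/(b\delta))$. Since $\delta\le\varepsilon$, we have $x\lesssim\Lambda+\log(1/\delta)$. Let $B_t$ minimize $\sum_{i\in S}Y_i\varphi(f(X_i))$ over $f\in\mathcal K$, subject to
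$$\sum_{i\in S}(1-Y_i)f(X_i)\le\beta_t:=(1+a)^2\alpha t/2+2x/a .$$

Averaging the constraint over $S$ gives $\sum_i(1-Y_i)u_i\le2\beta_t$. Apply Lemma 4 to $\xi=(1-Y)\ell_0(q)$. By (8) with the value $h=0$, we have $G_t\le2(1+8a)\beta_t+3Q$. Therefore
$$\mathrm{FP}(\hat g)\le(1+8a)(1+a)^2\alpha+R\le(1+\varepsilon)\alpha+R .$$

Now let $\mathrm{FP}(h)\le\alpha$, and let $N_t$ count the false positives of $h$ among the first $t$ observations. The process $\exp(aN_t-(e^a-1)\alpha t)$ is a supermartingale. So with probability at least $1-e^{-x}$ we have $N_t\le(1+a)\alpha t+x/a$ for all $t$.

Given the data, the number of these false positives that fall in $S$ exceeds $(1+a)N_t/2+x/a$ with probability at most $e^{-x}\le b/8$. Outside this exceptional collection of sets, $h$ is feasible, and first-order optimality gives
$$\sum_{i\in S}Y_i\Phi_{h_i}(f_S(X_i))\le0 .$$
On the exceptional sets, replace $f_S$ by $h$, so that this inequality holds for all $S$. Averaging gives $\sum_iY_i\Phi_{h_i}(u_i)\le0$.

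Apply Lemma 4 to $\xi=Y\xi_1$. By (8), $G_t\le3Q$, and so $\mathrm{FN}(\hat g)\le(1+4b)\mathrm{FN}(h)+R$. The total failure probability is at most $5e^{-x}\le\delta$. ∎

## Appendix D. Proof of the lower bounds

### D.1 The construction

Let $N\ge4$ and $\mathcal X=\{\star,\circ\}\cup(\{1,\dots,d\}\times\{1,\dots,N\})$. We call $\{j\}\times\{1,\dots,N\}$ block $j$. For $\omega\in\{1,\dots,N\}^d$, let $h_\omega$ be the indicator of $\{\star\}\cup\{(j,\omega_j):j\le d\}$. The class $\{h_\omega\}$ has VC dimension $d$.

We use Fano's inequality as follows. Let $(\mathbb P_\omega)$ be a family of laws. Suppose that for each $j$, and each value of the other coordinates, there is a law $\mathbb Q$ with
$$n\,\mathrm{KL}(\mathbb P_\omega,\mathbb Q)\le\tfrac14\log N\quad\text{for all }\omega_j .\tag{9}$$
For uniform $\omega$, any estimator of $\omega_j$ then errs with probability at least $1-\frac14-\frac{\log2}{\log N}\ge\frac14$. The fraction of wrong coordinates lies in $[0,1]$ and has mean at least $1/4$. So for some $\omega$, it is at least $1/8$ with probability at least $1/7$.

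Suppose also that every point $(j,l)$ has mass $\mu/d$. Given $\hat g$, let $\hat\omega_j$ maximize $\hat g(j,\cdot)$. If $\hat\omega_j\ne\omega_j$, then $1-\hat g(j,\omega_j)+\hat g(j,\hat\omega_j)\ge1$. So for some $\omega$, with probability at least $1/7$,
$$\|\hat g-h_\omega\|:=\mathbb E_X|\hat g(X)-h_\omega(X)|\ge\mu/8 .\tag{10}$$

**Lemma 5.** *Let $\theta\in(0,1)$ and $V=\theta(1-\theta)$. Consider a confusion matrix with*
$$0<m:=\theta\,\mathrm{FP}\le M:=(1-\theta)\mathrm{FN},\qquad(1-\theta)\mathrm{TP}\ge2m,\qquad\theta\,\mathrm{TN}\ge2M .$$
*Put*
$$N=\lceil4M/m\rceil,\qquad\mu=\frac m{8V},\qquad\zeta=\frac15\Big(1\wedge\sqrt{\frac{d\log(eM/m)}{nm}}\Big).$$
*There are laws $\mathbb P_\omega$, with a common marginal $\mathbb P_X$, under which $h_\omega=\mathbf 1\{\eta>\theta\}$ has the given confusion matrix, $|\eta-\theta|\ge\zeta V$, and (10) holds for every rule.*

*Proof.* Give each $(j,l)$ mass $\mu/d$. Set $\eta=\theta+\zeta V$ if $l=\omega_j$, and $\eta=\eta_-:=\theta-\zeta V$ otherwise. Weight positive mass by $1-\theta$ and negative mass by $\theta$.

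The points $(j,\omega_j)$ together carry weighted positive mass at most $3m/20$ and weighted negative mass at most $m/8$. For the other points of the blocks, the bounds are $M/2$ and $3M/5$. Put the rest of TP and FP on $\star$, and the rest of FN and TN on $\circ$. These amounts are nonnegative and do not depend on $\omega$.

At $\star$, the weighted positive mass is at least $5/4$ times the weighted negative mass. Hence $\eta\ge\theta$ there, and
$$\eta-\theta=(1-\theta)\eta-\theta(1-\eta)\ge(1-\theta)\eta/5\ge V/5 .$$
Symmetrically, $\theta-\eta\ge V/5$ at $\circ$.

Let $\mathbb Q$ be obtained from $\mathbb P_\omega$ by setting $\eta=\eta_-$ on all of block $j$. Since $\eta_-(1-\eta_-)\ge4V/5$,
$$n\,\mathrm{KL}(\mathbb P_\omega,\mathbb Q)\le\frac{n\mu}d\cdot\frac{(2\zeta V)^2}{\eta_-(1-\eta_-)}\le\frac{5nm\zeta^2}{8d}\le\frac{\log N}{40}.$$
This is (9). ∎

Let $L=\theta\,\mathrm{FP}+(1-\theta)\mathrm{FN}$. Whenever $h_\omega=\mathbf 1\{\eta>\theta\}$, every classifier $g$ satisfies
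$$L(g)-L(h_\omega)=\mathbb E\,|\eta(X)-\theta|\,|g(X)-h_\omega(X)| .\tag{11}$$
In Lemma 5, the event (10) therefore implies
$$L(\hat g)-L(h_\omega)\ge\zeta m/64 .\tag{12}$$

### D.2 Proof of Theorem 3

Take $\theta=F/2$, $\mathrm{TP}=Fp$ and $\mathrm{FP}=\mathrm{FN}=(1-F)p$. If $h_\omega$ has this confusion matrix, a direct computation, as in [5, Lemma 1], gives
$$F-F(g)=\frac{2\big(L(g)-L(h_\omega)\big)}{p+\mathbb Eg(X)} .$$
Suppose that $h_\omega=\mathbf 1\{\eta>\theta\}$ and $|\eta-\theta|\ge s$. Since $\mathbb Eh_\omega(X)=p$, (11) gives
$$F-F(g)\ge\frac{2s\|g-h_\omega\|}{2p+\|g-h_\omega\|}.\tag{13}$$
In particular $F^*=F$, and no classifier does better. Write $z=d/(np)$.

*First bound.* For $F<1$ we have $m=F(1-F)p/2$ and $M/m=(2-F)/F$. The condition $(1-\theta)\mathrm{TP}\ge2m$ holds. The condition $\theta\,\mathrm{TN}\ge2M$ is equivalent to $F\ge(2-F)^2p$. Also $\mu\le p$. By Lemma 5 and (13), with probability at least $1/7$,
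$$F-F(\hat g)\gtrsim\frac{\zeta m}p\gtrsim F(1-F)\wedge\sqrt{F\log(1/F)\,z}.\tag{14}$$
For $F\le7/8$ this proves the theorem, because $F\wedge z\le\sqrt{Fz}$.

*Second bound.* Let $F>7/8$. Take $N=4$ and $\mu=p(1\wedge z)/32$. On the blocks, set $\eta=h_\omega$, and put the remaining masses on $\star$ and $\circ$ as before. We have $\mathrm{TP},\mathrm{TN}\ge7p/8$ and $\mathrm{FP},\mathrm{FN}\le p/8$. Hence $\eta(\star)\ge27/31$ and $\eta(\circ)\le4/29$, so $|\eta-\theta|\ge1/4$ everywhere.

Let $\mathbb Q$ have $\eta=1/2$ on block $j$. Then $n\,\mathrm{KL}(\mathbb P_\omega,\mathbb Q)=4(n\mu/d)\log2$, so (9) holds. By (10) and (13), the excess score is $\gtrsim1\wedge z$ with probability at least $1/7$. This proves the theorem when $1-F\le z$, and (14) proves it when $1-F>z$. ∎

### D.3 Proof of Theorem 4

Take $N=\lfloor1/(4p)\rfloor$ and $\zeta^2=1\wedge\frac{d\log N}{4np}$. Give $\star$ mass $p$ and label $1$, and give every other point label $0$. Let $(j,\omega_j)$ have mass $p/d$, let every other $(j,l)$ have mass $(1+\zeta)p/d$, and put the remaining mass on $\circ$.

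If $\omega'$ differs from $\omega$ in a fraction $w$ of the coordinates, then $F(h_{\omega'})=2/(3+\zeta w)$ under $\mathbb P_\omega$. So $F^*=2/3$, and the excess score of $h_{\omega'}$ is at least $\zeta w/6$. Two laws that differ in one coordinate have divergence $(p/d)\zeta\log(1+\zeta)\le p\zeta^2/d$. Thus (9) holds, with $\mathbb Q$ the law having $\omega_j=1$. Since $\log N\asymp\log(1/p)$, the theorem follows. ∎

### D.4 Proof of Theorem 5

Let $s_n=\sqrt{dm\log(eM/m)/n}$. In this proof, $O(\cdot)$ may depend on $\psi,c,d$.

*Upper bound.* Exchanging the labels if necessary, assume that $m=\theta\,\mathrm{FP}$. Use half of the sample to form the subclass $\mathcal H'$ of classifiers whose empirical error vector is within $n^{-1/3}$ of $c$. For large $n$, the Vapnik–Chervonenkis inequality shows that, with probability at least $19/20$, the subclass $\mathcal H'$ contains the classifier with $c(h)=c$, and all its members have true error vectors within $2n^{-1/3}$ of $c$.

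Apply Theorem 2(i) to $\mathcal H'$ on the other half, with
$$(w_0,w_1)=(\theta,1-\theta),\qquad\delta=1/20,\qquad\varepsilon=s_n/m,\qquad\gamma=s_n/M .$$
It gives $-\nabla\psi(c)\cdot(c(\hat g)-c)\le Cs_n$. The output is uniformly within $\varepsilon$ of a convex combination of members of $\mathcal H'$. So $c(\hat g)-c=O(n^{-1/3})$, and Taylor's formula gives
$$\psi(c)-\psi(c(\hat g))\le Cs_n+O(n^{-2/3}),$$
which is at most $2Cs_n$ for large $n$.

*Lower bound.* Let $s=s_n/500$ and $c'=c+(s,s)$. Then $-\nabla\psi(c')$ is a positive multiple of some $(\theta',1-\theta')$, and $\theta'\to\theta$. By (2), Lemma 5 applies to $c$ and $\theta'$ for large $n$, after exchanging the labels if necessary. By (12), with probability at least $1/7$,
$$(\theta',1-\theta')\cdot(c(\hat g)-c)\ge s_n/400>s .$$
On this event, $\nabla\psi(c')\cdot(c(\hat g)-c')<0$. Quasi-concavity then forces
$$\psi(c(\hat g))<\psi(c')=\psi(c)-s+O(s^2).$$
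Since $1/7>1/10$, we get $r_n(\psi,c,d)\ge s/2$ for large $n$. ∎

### D.5 Proof of the remark

Let $c_1=1280^{-2}$ and $R_0=d\log(e\varepsilon/\gamma)/(\varepsilon n)$. Take $\theta=p=1/2$, $m=c_1R_0/\varepsilon$ and $M=c_1R_0/\gamma$. Lemma 5 applies as soon as $M\le1/12$, and the right side of (12) equals $4c_1R_0$.

Either part of Theorem 2, with $w_0=w_1=1/2$ or with $\alpha=2m$, bounds the same excess cost by $\varepsilon m+\gamma M+R=2c_1R_0+R$. So any valid remainder is at least $2c_1R_0$. ∎
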